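\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mt}{Main Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Three everywhere isomorphic sets]{Splitting the Real Line into Three Everywhere Isomorphic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{06A05, 03E05, 54F05}
\keywords{linear order, everywhere isomorphic sets, homogeneous order, system of congruences}

\begin{abstract}
For every $n \geq 3$ we partition the real line into $n$ sets that are order-isomorphic in every open interval, proving a conjecture of Ervin. Every homogeneous linear order has such a partition, and a linear continuum has one only if it is homogeneous.
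\end{abstract}

\maketitle

\section{Introduction}

Two subsets $A$ and $B$ of a linear order are \emph{everywhere isomorphic} if $A \cap I$ and $B \cap I$ are order-isomorphic for every open interval $I$. Ervin proved in \cite{Decomposing} that the irrationals can be partitioned into two everywhere isomorphic sets, and that the real line cannot. He left two questions open.
\begin{enumerate}
\item[Q1.] Can $\mathbb{R}$ be partitioned into three everywhere isomorphic sets?
\item[Q2.] Can $\mathbb{R}$ be partitioned into $n$ everywhere isomorphic sets for any finite $n > 2$ at all?
\end{enumerate}
He conjectured that the answer to Q1 is yes. We prove the conjecture, show that every $n \geq 3$ is possible, and determine the complete dense orders for which the same holds.

We first explain where the difficulty lies. Weaker symmetries between two halves of the line have long been known to be possible. For instance, Menu \cite{Menu} and van Mill \cite{vanMill} partitioned $\mathbb{R}$ into two homeomorphic, topologically homogeneous sets. It is also easy to partition $\mathbb{R}$ into infinitely many everywhere isomorphic sets, by taking the cosets of a suitable subgroup (see Remark \ref{infinite}). This is of no use for finite $n$, because $\mathbb{R}$ has no proper subgroup of finite index.

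The obstacle for finite $n$ comes from fixed points. An isomorphism between dense subsets of an interval extends to an automorphism of the interval. If there are only two pieces, the extension must exchange them. Ervin composes an odd number of such maps in such a way that the composite has a fixed point, which can then lie in neither piece. He also observes that the same argument defeats the natural approach to Q1, in which each interval has an automorphism that permutes the three pieces cyclically. So we must look for maps that carry one piece onto another while mixing the remaining pieces. There must be enough of these maps to serve every interval, and the many fixed points of their composites must not impose contradictory demands.

There is a classical parallel. Every rotation of the sphere $S^2$ has a fixed point, so $S^2$ cannot be partitioned into two sets that are congruent by a rotation. Robinson \cite{Robinson} showed that it can be partitioned into three, and determined all the systems of congruences that a partition of $S^2$ can satisfy; see also \cite{Wagon}. His proof uses a free group of rotations whose point stabilizers are cyclic.

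Call a dense linear order without endpoints \emph{homogeneous} if it is isomorphic to each of its open intervals, and a \emph{continuum} if it is Dedekind complete. The rationals, the irrationals and the reals are homogeneous. There are also $2^{2^{\aleph_0}}$ non-isomorphic homogeneous continua, of which only $\mathbb{R}$ is separable; see the account of Akin and Hrbacek \cite{Akin}. Our result is the following.

\begin{mt}
Suppose $3 \leq n \leq \aleph_0$.
\begin{enumerate}
\item Every homogeneous linear order, and in particular $\mathbb{R}$, can be partitioned into sets $A_i$, $i < n$, such that $A_i \cap I \cong A_j \cap J$ for all $i, j < n$ and all open intervals $I$ and $J$.
\item A continuum can be partitioned into $n$ everywhere isomorphic sets if and only if it is homogeneous.
\end{enumerate}
\end{mt}

This is the conjunction of Theorems \ref{existence} and \ref{converse}. We obtain (1) from a more general statement, Theorem \ref{realization}, which says roughly that fixed points are the only obstruction to finding a partition with prescribed local symmetries. It follows that the systems of congruences that can be satisfied in every interval of the line are exactly those that Robinson found for the sphere. We also show that the pieces of our partitions of $\mathbb{R}$ may be taken to be Lebesgue measurable, although they can never have the Baire property.

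We will color the order one orbit at a time, treating the single cycle that an orbit may contain before the rest of the orbit. This method is Robinson's. For linear orders, Ervin \cite{Dividing} used a labeling of the same kind, in which two labels alternate along each tail-equivalence class and a third is reserved for the classes of odd period. Our main task is to produce, in an arbitrary homogeneous order, a family of maps that is rich enough to connect any two intervals and yet has at most one cycle in each orbit.

Section 2 fixes terminology and reduces the problem to finding such a family. Section 3 contains the construction and the proof of the main theorem. The further consequences are in Section 4. We work in ZFC.

\section{Preliminaries}

\subsection{Terminology}

Isomorphisms and automorphisms are always order-preserving. An \emph{interval} of a linear order is a convex subset. An \emph{open interval} is a nonempty interval with no least and no greatest element; it need not be bounded. A set is \emph{nowhere dense} if it is dense in no open interval. An increasing sequence $(x_k)_{k \in \mathbb{Z}}$ in an open interval $I$ \emph{spans} $I$ if it has neither an upper nor a lower bound in $I$. We write $f[A]$ for the image of $A$ under $f$.

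Throughout, $X$ denotes a homogeneous order and $\kappa$ denotes its \emph{density}, the least cardinality of a dense subset of $X$. Let $K$ be the Dedekind completion of $X$ with endpoints $-\infty$ and $+\infty$ added, and let $X^+ = X \cup \{-\infty, +\infty\}$. The open intervals of $K$ are the sets $(p, q)$ with $p < q$ in $K$, and the open intervals of $X$ are their intersections with $X$. An isomorphism $f$ between intervals of $K$ is \emph{admissible} if $x \in X^+ \Leftrightarrow f(x) \in X^+$ for all $x$ in its domain. The following facts are standard.

\begin{lemma}\label{basic}
Let $I$ and $J$ be open intervals of $K$.
\begin{enumerate}
\item[(a)] There is an admissible isomorphism of $I$ onto $J$.
\item[(b)] Some sequence of points of $X$ spans $I$.
\item[(c)] $I$ has an admissible automorphism with no fixed point.
\item[(d)] No subset of $X^+$ of cardinality less than $\kappa$ is dense in $I$.
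\end{enumerate}
\end{lemma}

\begin{proof}
An isomorphism of $X \cap I$ with $X \cap J$ extends to their completions $I$ and $J$. This gives (a), and (d) follows. Any increasing $\mathbb{Z}$-sequence in $X$ spans some open interval, so (b) also follows from (a). For (c), take a sequence $(x_k)$ as in (b), send $x_k$ to $x_{k+1}$, and use (a) to map $(x_k, x_{k+1})$ onto $(x_{k+1}, x_{k+2})$.
\end{proof}

Let $N$ be a nonempty set of \emph{colors}. A \emph{rule} on $N$ is a relation $R \subseteq N \times N$ whose domain and range are both equal to $N$. Its converse $R^{-1}$ is again a rule. Given a coloring $c$ of $X$ or of $K$ with colors from $N$, we say that a map $f$ \emph{obeys} $R$ if
\[
(c(x), c(f(x))) \in R \quad \text{for all $x$ in the domain of $f$.}
\]
A coloring of $X$ \emph{realizes} $R$ if for all open intervals $I, J$ of $X$ there is an isomorphism of $I$ onto $J$ that obeys $R$.

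The rules needed for the main theorem are
\[
R_{ij} = \{(p, q) \in N \times N : p = i \Leftrightarrow q = j\}, \qquad i, j \in N.
\]
Note that $R_{ij}^{-1} = R_{ji}$, and that $R_{ij}$ contains the graph of every permutation of $N$ sending $i$ to $j$. If $A_i$ denotes the set of points of color $i$, then an isomorphism of $I$ onto $J$ obeys $R_{ij}$ exactly when it carries $A_i \cap I$ onto $A_j \cap J$.

\subsection{Contractions and fixed points}

A \emph{contraction} is an admissible isomorphism of $K$ onto an interval $[a, b]$, where $a < b$ are points of $X$. By Lemma \ref{basic}(a), every such interval is the range of a contraction.

By the Knaster--Tarski theorem, every increasing map $f$ of a complete linear order with endpoints into itself has a fixed point, namely $\sup\{x : x \leq f(x)\}$. Consequently the graph of any contraction meets the graph of the inverse of any other. We may picture the first graph as nearly horizontal and the second as nearly vertical. By turning at the points where such graphs meet, we can climb from one corner of any rectangle $I \times J$ to the opposite corner.

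\begin{lemma}\label{staircase}
Let $c$ be a coloring of $K$ and let $R$ be a rule. Suppose that every open interval of $K$ includes the range of a contraction obeying $R$ and the range of a contraction obeying $R^{-1}$. Then the restriction of $c$ to $X$ realizes $R$.
\end{lemma}

\begin{proof}
Let $I$ and $J$ be open intervals of $K$, spanned by $(a_k)$ and $(b_k)$ respectively. For each $k \in \mathbb{Z}$ choose a contraction $f_k$ into $(b_k, b_{k+1})$ obeying $R$, and a contraction $g_k$ into $(a_k, a_{k+1})$ obeying $R^{-1}$. Let $x_{k,l}$ be a fixed point of $g_k f_l$, and put $y_{k,l} = f_l(x_{k,l})$. Then
\[
a_k < x_{k,l} < a_{k+1}, \qquad b_l < y_{k,l} < b_{l+1}, \qquad g_k(y_{k,l}) = x_{k,l}.
\]
We have $x_{k,k} < x_{k+1,k}$, and
\[
f_k \text{ maps } [x_{k,k}, x_{k+1,k}) \text{ onto } [y_{k,k}, y_{k+1,k}).
\]
We also have $y_{k+1,k} < y_{k+1,k+1}$. Applying $g_{k+1}$ gives $x_{k+1,k} < x_{k+1,k+1}$, and
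\[
g_{k+1}^{-1} \text{ maps } [x_{k+1,k}, x_{k+1,k+1}) \text{ onto } [y_{k+1,k}, y_{k+1,k+1}).
\]
As $k$ runs through $\mathbb{Z}$, the displayed domains partition $I$ into consecutive intervals, and the displayed ranges partition $J$ in the same order. All of these maps are admissible and obey $R$. Their union therefore restricts to an isomorphism of $X \cap I$ onto $X \cap J$ obeying $R$.
\end{proof}

\subsection{Coloring graphs with few cycles}

Our graphs are directed and may have loops and multiple edges. Directions are ignored when we speak of components, trees and cycles. A loop counts as a cycle, and so does a pair of edges joining the same two vertices.

Let $Z$ be a set of vertices of a graph $G$. We say that $G$ is \emph{$Z$-sparse} if every finite subgraph has at most as many edges as it has vertices outside $Z$. A finite connected graph with $v$ vertices and $r$ independent cycles has $v - 1 + r$ edges. So in a $Z$-sparse graph each component contains at most one cycle, and a component that meets $Z$ is a tree with exactly one vertex in $Z$.

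A set of rules $\mathcal{R}$ is \emph{consistent} if, whenever $m \geq 1$ and each of $R_1, \ldots, R_m$ is a member of $\mathcal{R}$ or the converse of one, there are colors $p_0, \ldots, p_m$ such that $p_m = p_0$ and $(p_{t-1}, p_t) \in R_t$ for $1 \leq t \leq m$. In other words, every composite of these relations contains a pair $(p, p)$.

\begin{lemma}\label{coloring}
Suppose that $G$ is $Z$-sparse and that its edges are labeled by rules from a consistent set. Then every coloring of $Z$ extends to a coloring $c$ of all the vertices such that $(c(x), c(y)) \in R$ whenever an edge from $x$ to $y$ has label $R$.
\end{lemma}

\begin{proof}
Consider one component. If it meets $Z$, it is a tree with one vertex already colored. If it is a tree missing $Z$, color one vertex arbitrarily. Otherwise it misses $Z$ and has a unique cycle, which can be colored in accordance with its labels by consistency. In each case, the rest of the component consists of trees attached to the colored vertices. Color these moving outward. Each new vertex is constrained by just one edge to a vertex colored earlier, and the constraint can be met because rules have full domain and range.
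\end{proof}

The next lemma is the only point in the construction at which we need a third color.

\begin{lemma}\label{three}
If $|N| \geq 3$, then $\{R_{ij} : i, j \in N\}$ is consistent.
\end{lemma}

\begin{proof}
Let $R_1, \ldots, R_m$ belong to this set, with $R_m = R_{ij}$. For $t < m$ choose a permutation $\pi_t$ of $N$ whose graph is contained in $R_t$. Let $\pi = \pi_{m-1} \cdots \pi_1$, which is the identity if $m = 1$. Choose a color $p_0$ different from $j$ and from $\pi^{-1}(i)$, and put $p_t = \pi_t(p_{t-1})$ for $1 \leq t < m$. Then $p_{m-1} \neq i$ and $p_0 \neq j$, so $(p_{m-1}, p_0) \in R_{ij}$.
\end{proof}

\section{Proof of the main theorem}

Here is the plan. In view of Lemmas \ref{staircase} and \ref{coloring}, we want a family of contractions that has ranges inside every open interval and whose orbit graph is sparse. We choose the contractions one at a time. The usual ping-pong argument would give sparseness if their ranges were pairwise disjoint, but ours must be nested. Instead, we place each new range in an interval that is moved off itself by every nontrivial word in the earlier maps. Three inductive conditions will ensure that such intervals can always be found.

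\subsection{Good families}

Fix a nowhere dense set $Z \subseteq X^+$ that contains $-\infty$ and $+\infty$. For the main theorem, $Z = \{-\infty, +\infty\}$ is enough.

Let $F$ be an indexed family of contractions. The graph $G_F$ has vertex set $K$, and has an \emph{$f$-edge} from $x$ to $f(x)$ for each $f \in F$ and $x \in K$. Let $E_F$ be the union of the components of $G_F$ that meet $Z$. By admissibility, $E_F \subseteq X^+$.

An \emph{$F$-word} is a finite string of formal letters $f$ and $f^{-1}$, with $f \in F$. It is \emph{reduced} if no letter stands next to its inverse. A word determines a partial map on $K$ by composition, which we denote by the same symbol. Reducing a word can only enlarge the domain of this map. The reduced words defined at $x$ correspond bijectively to the walks without backtracking that start at $x$ in $G_F$.

We call $F$ \emph{good} if
\begin{itemize}
\item[(G1)] $G_F$ is $Z$-sparse,
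\item[(G2)] $E_F$ is nowhere dense,
\item[(G3)] no nonempty reduced $F$-word is the identity on an open interval.
\end{itemize}

Suppose that $F$ satisfies (G1) and (G2). A \emph{cell} of $F$ is a maximal open interval of $K$ disjoint from $E_F$. The cells are pairwise disjoint, and every open interval meets one of them. If $f \in F$ has range $[a, b]$, then $a$ and $b$ belong to $E_F$, and $x \in E_F \Leftrightarrow f(x) \in E_F$. Hence $f$ maps the cells onto the cells included in $[a, b]$, and all other cells miss $[a, b]$. It follows that a word defined at one point of a cell is defined on the whole cell, and maps it onto a cell.

The \emph{cell graph} of $F$ has the cells as vertices, with an $f$-edge from $C$ to $f[C]$ for every cell $C$ and every $f \in F$. Sending each cell to its left endpoint embeds this graph in $G_F$. Thus each component of the cell graph has at most one cycle. The reduced words that map a cell $C$ onto itself form the fundamental group of the cell graph at $C$. This group is trivial if the component of $C$ is a tree. Otherwise it is infinite cyclic, generated by the word that travels from $C$ to the cycle, goes once around it, and returns.

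\begin{lemma}\label{wandering}
If $F$ is good, then every open interval $V$ of $K$ includes an open interval $U$ such that $U$ lies in a cell of $F$, and no nonempty reduced $F$-word sends a point of $U$ into $U$.
\end{lemma}

\begin{proof}
We may assume that $V$ lies in a cell $C$. A word that sends a point of $V$ into $V$ maps $C$ onto itself. If the fundamental group at $C$ is trivial, take $U = V$. Otherwise let $w$ be a generator. By (G3), $w$ moves some $x \in V$. After replacing $w$ by its inverse if necessary, we have $x < w(x)$. The intervals $(w^k(x), w^{k+1}(x))$, $k \in \mathbb{Z}$, are pairwise disjoint, so $U = V \cap (x, w(x))$ works.
\end{proof}

\begin{lemma}\label{extension}
If $F$ is good and $V$ is an open interval of $K$, then $F$ can be extended to a good family by adding one contraction whose range lies in $V$.
\end{lemma}

\begin{proof}
Take $U \subseteq V$ as in Lemma \ref{wandering}, and write $E = E_F$. Let $\Sigma$ be the set of reduced $F$-words defined on $U$, including the empty word. If $w, w' \in \Sigma$ are distinct, then $w^{-1}w'$ reduces to a nonempty word. Therefore
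\begin{equation}\label{disjoint}
\text{the open intervals $w[U]$, $w \in \Sigma$, are pairwise disjoint and miss $E$.}
\end{equation}
Since $U$ lies in a cell, the $G_F$-component of a point $x \in U$ is $\{w(x) : w \in \Sigma\}$. This component misses $Z$ and meets $U$ only in $x$. It is a tree, since no nonempty reduced word fixes $x$.

Fix $a < b$ in $X \cap U$ and put $B = [a, b]$. Let $f$ be any contraction with range $B$, and let $F'$ be $F$ with $f$ added. We show that $F'$ satisfies (G1) and (G2), and then we alter $f$ to secure (G3).

\medskip
\emph{Condition} (G1). Let $H$ be a finite subgraph of $G_{F'}$, and let $H_0$ be the result of deleting its $f$-edges. Charge each deleted edge, from $x$ to $f(x)$, to the component of $H_0$ that contains $f(x)$. A component of $H_0$ has at most one vertex in $B$, and $f$ is injective, so each component is charged at most once. A charged component is a tree missing $Z$, so its edges together with the charged edge are as numerous as its vertices outside $Z$. An uncharged component has at most as many edges as vertices outside $Z$, by (G1) for $F$. Summing over the components gives the required inequality for $H$.

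\medskip
\emph{Condition} (G2). Let $E'$ be the smallest set that includes $E$ and is closed under the maps $wf$, $w \in \Sigma$. These maps are defined on all of $K$. Thus $E'$ is the union of $E$ and the sets $\{wf(x) : w \in \Sigma\}$ for $x \in E'$. In particular $E'$ is a union of $G_F$-components, and
\begin{equation}\label{cover}
E' \subseteq E \cup \bigcup_{w \in \Sigma} w[B].
\end{equation}
We claim that $E' = E_{F'}$. Clearly $Z \subseteq E' \subseteq E_{F'}$, and $E'$ is closed under $f$. It remains to see that it is closed under $f^{-1}$. If $y \in E' \cap B$, then $y \notin E$, so $y = wf(x)$ for some $w \in \Sigma$ and $x \in E'$. By \eqref{disjoint} the word $w$ is empty, and so $f^{-1}(y) = x \in E'$.

Suppose that $E'$ were dense in an open interval $Q$. Then $Q$ contains a point $g(e)$, where $e \in E$ and $g$ is a possibly empty composite of maps $wf$. The map $g$ is an isomorphism of $K$ onto a closed interval, and $x \in E' \Leftrightarrow g(x) \in E'$. Hence $Q' = g^{-1}[Q]$ is an interval with more than one point, it contains $e$, and $E'$ is dense in it. As $E$ is nowhere dense, \eqref{cover} shows that $Q'$ meets $w[B]$ for some $w \in \Sigma$. But $e \notin w[U]$. So $Q'$ includes one of the two open intervals whose union is $w[U \setminus B]$. By \eqref{disjoint} and \eqref{cover} both of these miss $E'$, a contradiction.

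\medskip
\emph{Condition} (G3). We may now speak of the cell graph of $F'$. From each cycle of this graph that contains an $f$-edge, select one $f$-edge. Suppose the selected edge goes from $C$ to $f[C]$. The remaining edges of the cycle spell an $F'$-word $v_C$, empty if the cycle is a loop, which maps $f[C]$ onto $C$. By Lemma \ref{basic}(c), choose an admissible automorphism $t_C$ of $C$ with no fixed point. Define $\tilde f$ to be $v_C^{-1} t_C$ on each such cell $C$, and to agree with $f$ everywhere else. Let $\tilde F$ be $F$ with $\tilde f$ added.

The map $\tilde f$ carries each cell $C$ of $F'$ admissibly onto $f[C]$, and it agrees with $f$ outside the cells. So $\tilde f$ is a contraction with range $B$, and by what we have already proved, $\tilde F$ satisfies (G1) and (G2). Moreover $E_{\tilde F} = E'$, and the cell graph of $\tilde F$ is that of $F'$, with $\tilde f$ in place of $f$. Distinct cycles lie in distinct components, so on any cycle the selected edge is the only one whose map has changed. Hence if a cycle has a selected edge leaving $C$, the $\tilde F$-word that goes once around it, starting with that edge, acts on $C$ as $t_C$.

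Suppose that a nonempty reduced $\tilde F$-word $w$ is the identity on an open interval. We may assume that the interval lies in a cell, which $w$ then maps onto itself. The component of this cell has a cycle. Let $C$ be any cell on the cycle, and let $z$ be a word that goes once around the cycle from $C$. By our description of the fundamental group, $w$ is conjugate, by a path in the cell graph, to $z^m$ for some $m \neq 0$. So $z^m$ is the identity on an open subinterval of $C$.

If the cycle has no $\tilde f$-edge, then $z^m$ is a nonempty reduced $F$-word, contrary to (G3) for $F$. Otherwise we may choose $C$ and $z$ so that $z$ acts on $C$ as $t_C$. This is also impossible, since an automorphism of a linear order has the same fixed points as each of its nonzero powers. Thus $\tilde F$ is good.
\end{proof}

\subsection{The partition}

We can now realize any consistent set of rules that is not too large.

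\begin{theorem}\label{realization}
Let $X$ be a homogeneous order of density $\kappa$, and let $\mathcal{R}$ be a set of at most $\kappa$ rules on $N$.
\begin{enumerate}
\item[(a)] If $\mathcal{R}$ is consistent, then some coloring of $X$ realizes every rule in $\mathcal{R}$. The coloring may be prescribed on any finite subset of $X$, and if $\kappa = \aleph_0$, on any nowhere dense subset.
\item[(b)] If $X$ is a continuum and some coloring of $X$ realizes every rule in $\mathcal{R}$, then $\mathcal{R}$ is consistent.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\mathcal{R}$ is nonempty and closed under converses.

(a) Let $Z$ consist of $-\infty$, $+\infty$ and the points whose colors are prescribed. Color $\pm\infty$ arbitrarily. Fix a dense set $D \subseteq X$ of cardinality $\kappa$. Let $(R_\alpha, V_\alpha)$, $\alpha < \kappa$, list all pairs consisting of a rule in $\mathcal{R}$ and an open interval of $K$ with endpoints in $D$.

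We recursively choose contractions $f_\alpha$ with range in $V_\alpha$ so that $F_\delta = (f_\alpha)_{\alpha < \delta}$ is good for every $\delta < \kappa$. The empty family is good, and Lemma \ref{extension} takes care of successor steps. Suppose that $\delta < \kappa$ is a limit ordinal. A failure of (G1) or (G3) involves only finitely many contractions, so $F_\delta$ satisfies both conditions. Since $\kappa$ is uncountable in this case, $Z$ is finite. Hence $|E_{F_\delta}| \leq |\delta| < \kappa$, and (G2) follows from Lemma \ref{basic}(d).

The whole family $F = (f_\alpha)_{\alpha < \kappa}$ still satisfies (G1). Label every $f_\alpha$-edge of $G_F$ with $R_\alpha$. Lemma \ref{coloring} extends the coloring of $Z$ to a coloring of $K$ under which each $f_\alpha$ obeys $R_\alpha$. By Lemma \ref{staircase}, its restriction to $X$ realizes every rule in $\mathcal{R}$.

(b) Let $R_1, \ldots, R_m \in \mathcal{R}$. Fix $a < b$ in $X$, and let $h_t$ be an isomorphism of $X$ onto $(a, b)$ obeying $R_t$. The composite $h_m \cdots h_1$ maps $[a, b]$ into itself, so it has a fixed point $x$. The colors of $x, h_1(x), \ldots, h_m \cdots h_1(x)$ are as required.
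\end{proof}

\begin{theorem}\label{existence}
Let $X$ be a homogeneous order of density $\kappa$, and let $n$ be a cardinal with $3 \leq n \leq \kappa$. Then $X$ can be partitioned into sets $A_i$, $i < n$, such that $A_i \cap I \cong A_j \cap J$ for all $i, j < n$ and all open intervals $I, J$ of $X$.
\end{theorem}

\begin{proof}
By Lemma \ref{three} and Theorem \ref{realization}(a), there is a coloring of $X$ with $n$ colors that realizes every $R_{ij}$. Its color classes satisfy the stated isomorphisms. At least one class is nonempty, and therefore all of them are.
\end{proof}

Taking $X = \mathbb{R}$ answers Q1 and Q2. The next theorem completes the proof of the main theorem.

\begin{theorem}\label{converse}
Suppose that a continuum $L$ is partitioned into everywhere isomorphic sets $A_i$, $i < n$, where $2 \leq n \leq \aleph_0$. Then $L$ is homogeneous.
\end{theorem}

\begin{proof}
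Every open interval meets some $A_i$, and hence all of them. So each $A_i$ is dense. We first show:
\begin{itemize}
\item[($*$)] Every open interval $I$ has a countable group of automorphisms, none of whose orbits is bounded above or below in $I$.
\end{itemize}
For each $i$, choose $j \neq i$ and extend an isomorphism of $A_i \cap I$ with $A_j \cap I$ to an automorphism $g_i$ of $I$. Then $g_i$ fixes no point of $A_i$. Consider the group generated by the $g_i$. If one of its orbits were bounded above or below in $I$, the supremum or infimum of that orbit would be a point of $I$ fixed by every $g_i$. Such a point could lie in no $A_i$. This proves ($*$).

We regard an automorphism of an open interval as an automorphism of $L$, extending it by the identity. Let $O$ be an orbit of the full automorphism group of $L$. Then $O$ is dense. Indeed, given $a < b$, by ($*$) for $L$ there is a point of $O$ below $b$, and by ($*$) for $(-\infty, b)$ it can be moved into $(a, b)$.

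Next we show that $[a, b) \cong [a', b')$ whenever $a < b$ and $a' < b'$ are points of $O$. After applying an automorphism we may assume that $a' = a$, and by symmetry that $b < b'$. Choose an automorphism $g$ of $L$ with $g(b) = b'$. By ($*$), there is an automorphism $h$ of $(-\infty, b')$ with $h(g(a)) < a$. The pointwise maximum of two automorphisms of a linear order is again an automorphism. So $x \mapsto \max\{x, h(g(x))\}$ is an automorphism of $L$, and it fixes $a$ and sends $b$ to $b'$.

Finally, ($*$) and the density of $O$ imply that every open interval is spanned by a sequence $(x_k)_{k \in \mathbb{Z}}$ of points of $O$. It is then the ordered sum of the intervals $[x_k, x_{k+1})$. All intervals of this form are isomorphic, so all open intervals of $L$ are isomorphic.
\end{proof}

\section{Further consequences}

\subsection{Systems of congruences}

Let $N$ be finite. A \emph{system of congruences} is a set $\mathcal{S}$ of pairs $(S, T)$ of nonempty proper subsets of $N$. Write $S^c = N \setminus S$. Let $\sim$ be the least equivalence relation on the nonempty proper subsets of $N$ that includes $\mathcal{S}$ and satisfies $S \sim T \Rightarrow S^c \sim T^c$. The system is \emph{weak} if there is no $S$ with $S \sim S^c$. Given a partition $(A_i)_{i \in N}$, put $A_S = \bigcup_{i \in S} A_i$.

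Robinson's theorem \cite{Robinson} says that $S^2$ has a partition in which $A_S$ can be rotated onto $A_T$ for every $(S, T) \in \mathcal{S}$ if and only if $\mathcal{S}$ is weak. The same criterion holds on the line.

\begin{corollary}
There is a partition of $\mathbb{R}$ into dense sets $A_i$, $i \in N$, with $A_S$ everywhere isomorphic to $A_T$ for every $(S, T) \in \mathcal{S}$, if and only if $\mathcal{S}$ is weak.
\end{corollary}

\begin{proof}
Suppose there is such a partition. An isomorphism of $A_S \cap I$ with $A_T \cap I$ extends to an automorphism of $I$, which carries $A_{S^c} \cap I$ onto $A_{T^c} \cap I$. Hence $A_S$ and $A_T$ are everywhere isomorphic whenever $S \sim T$. By \cite[Theorem 1]{Decomposing}, no subset of $\mathbb{R}$ is everywhere isomorphic to its complement. So $\mathcal{S}$ is weak.

Conversely, suppose that $\mathcal{S}$ is weak. Let $\mathcal{R}$ consist of the identity relation and the rules
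\[
R(S, T) = (S \times T) \cup (S^c \times T^c), \qquad S \sim T.
\]
This set is closed under converses. We check that every composite of its members contains a pair $(p, p)$; identity factors may be ignored. Note that $R(S, T) = R(S^c, T^c)$, and that $R(S, T)$ followed by $R(T, T')$ is $R(S, T')$. Use these identities to merge adjacent factors for as long as possible.

If a single factor $R(S, T)$ remains, it contains a pair $(p, p)$ because $T \neq S^c$. Otherwise some factor $R(S, T)$ is followed by a factor $R(S', T')$ with $S' \neq T, T^c$. Then one of $T$ and $T^c$ meets both $S'$ and its complement. So the composite of these two factors includes a set of the form $\{p\} \times N$. Including a set of this form is preserved under composition with a rule on either side. Hence the whole composite contains a pair $(p, p)$.

By Theorem \ref{realization}(a), some coloring that uses every color realizes all the rules in $\mathcal{R}$. Because it realizes the identity relation, each color class is dense.
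\end{proof}

The isomorphisms of the main theorem control one piece at a time. We can say exactly how many pieces may be controlled at once.

\begin{corollary}
Let $1 \leq k \leq n < \aleph_0$ with $n \geq 2$. The following are equivalent.
\begin{enumerate}
\item There is a partition of $\mathbb{R}$ into sets $A_i$, $i < n$, such that for all open intervals $I, J$ and all injective tuples $(i_1, \ldots, i_k)$ and $(j_1, \ldots, j_k)$ of indices, some isomorphism of $I$ onto $J$ carries $A_{i_s} \cap I$ onto $A_{j_s} \cap J$ for every $s \leq k$.
\item $n > 2k$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{realization}, (1) holds exactly when the rules $R_{i_1 j_1} \cap \cdots \cap R_{i_k j_k}$ form a consistent set. If $n > 2k$, the proof of Lemma \ref{three} applies, with $p_0$ now chosen to avoid the at most $2k$ colors $j_s$ and $\pi^{-1}(i_s)$. If $n \leq 2k$, there is a permutation $\sigma$ of the colors with no fixed point, namely $\sigma(i) = i + \lfloor n/2 \rfloor \bmod n$, such that the tuples $(0, \ldots, k-1)$ and $(\sigma(0), \ldots, \sigma(k-1))$ together contain every color. The corresponding rule contains no pair $(p, p)$.
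\end{proof}

\subsection{Measure and category}

\begin{corollary}
Suppose $3 \leq n \leq \aleph_0$. For $X = \mathbb{R}$, the sets in Theorem \ref{existence} can be chosen to be Lebesgue measurable, each with positive measure in every open interval. On the other hand, in a partition of $\mathbb{R}$ into $n$ everywhere isomorphic sets, no piece has the Baire property.
\end{corollary}

\begin{proof}
When applying Theorem \ref{realization}(a), prescribe the color $0$ on a Cantor set. Then $A_i \cap I$ includes a Cantor set for every $i$ and every open interval $I$. For each $i$ and each $I$ with rational endpoints, take a nonatomic probability measure on such a Cantor set. Let $\mu$ be a convex combination of these countably many measures, with positive coefficients. Then $\mu$ is a nonatomic probability measure of full support. Each $A_i$ differs from an $F_\sigma$ set by a $\mu$-null set, and has positive $\mu$-measure in every open interval. The map $x \mapsto \mu((-\infty, x))$ is an isomorphism of $\mathbb{R}$ onto $(0, 1)$ that takes $\mu$ to Lebesgue measure. Follow it by an increasing diffeomorphism of $(0, 1)$ onto $\mathbb{R}$. The images of the $A_i$ form the desired partition.

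For the second statement, the pieces are images of one another under homeomorphisms of $\mathbb{R}$, so if one has the Baire property then all do. Some piece is nonmeager, and is therefore comeager in an open interval $I$. A homeomorphism of $I$ carries its trace on $I$ onto the trace of a different piece. This gives two disjoint comeager subsets of $I$, which is absurd.
\end{proof}

Shelah \cite{Shelah} showed that if ZF is consistent, then so is the theory $\mathrm{ZF} + \mathrm{DC} +{}$``every set of reals has the Baire property.'' Thus dependent choice alone does not suffice for a positive answer to Q1.

\begin{remark}\label{infinite}
For completeness we record the elementary argument for infinitely many pieces. Given $\aleph_0 \leq \nu \leq 2^{\aleph_0}$, let $H$ be a nonzero $\mathbb{Q}$-subspace of $\mathbb{R}$ of index $\nu$. If $u, v \in H$ are positive, choose rationals $0 < r < v/u < s$ and put $t = (su - v)/(s - r)$, a point of $H \cap (0, u)$. The continuous map that fixes $0$ and has slope $r$ on $[0, t]$ and slope $s$ on $[t, u]$ carries $H \cap [0, u)$ onto $H \cap [0, v)$. Using translations and spanning sequences from $H$, we get $H \cap I \cong H$ for every open interval $I$. Hence the cosets of $H$ are everywhere isomorphic.

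Together with Theorem \ref{existence} and \cite[Theorem 1]{Decomposing}, this shows that for $1 \leq \nu \leq 2^{\aleph_0}$, the real line can be partitioned into $\nu$ everywhere isomorphic sets if and only if $\nu \neq 2$.
\end{remark}

\end{document}
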